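\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ud}{\mathbf{d}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uf}{\mathbf{f}}
\newcommand{\uh}{\mathbf{h}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uR}{\mathbf{R}}
\newcommand{\ut}{\mathbf{t}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\phibot}{\underline{\varphi}}
\newcommand{\phitop}{\overline{\varphi}}
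\newcommand{\lbot}{\underline{\lambda}}
\newcommand{\ltop}{\overline{\lambda}}
\newcommand{\et}{\quad\text{and}\quad}

\begin{document}

\title[Universality of the Schmidt--Summerer spectrum]
{On the universality of the Schmidt--Summerer spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt and Summerer attach to each non-zero point of $\bR^n$ a family of $2n$
exponents of Diophantine approximation, two for each successive minimum. Their
joint spectrum is known for $n\le 3$, where it is semi-algebraic. We show that in
large dimension it is universal. Given $k$, and for all sufficiently large $n$,
every compact subset of $\bR^k$ is similar to the intersection of this spectrum,
suitably normalized, with an affine subspace of dimension $k$. In particular, the
spectrum is not a countable union of semi-algebraic sets. We also show that, in
any fixed large dimension, no algorithm decides whether a system of polynomial
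inequalities between these exponents can be satisfied.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The exponents of approximation of a point constrain one another, and a central
aim of parametric geometry of numbers is to find all such constraints. We show
that, for the basic family of exponents of that theory, they are arbitrarily
complicated in large dimension. We first recall the setting, in the notation of
\cite{R2017}, together with the known results.

Let $n\ge 2$ and let $\uu$ be a non-zero point of $\bR^n$. For $q\ge 0$, let
$L_{\uu,1}(q)\le\cdots\le L_{\uu,n}(q)$ be the logarithms of the successive minima,
with respect to $\bZ^n$, of the convex body
\[
 \{\ux\in\bR^n\,;\ \|\ux\|\le 1,\ |\ux\cdot\uu|\le e^{-q}\}.
\]
The exponents of Schmidt and Summerer \cite{SS2009,SS2013} are
\[
 \phibot_j(\uu)=\liminf_{q\to\infty}\frac{L_{\uu,j}(q)}{q},
 \qquad
 \phitop_j(\uu)=\limsup_{q\to\infty}\frac{L_{\uu,j}(q)}{q}
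 \qquad (1\le j\le n).
\]
We use the equivalent quantities
\[
 \lbot_j=\frac{\phibot_j}{1-\phibot_j}
 \et
 \ltop_j=\frac{\phitop_j}{1-\phitop_j},
\]
which are exponents of simultaneous approximation in the usual sense. Indeed, by
Mahler's duality, $\ltop_{n+1-j}(\uu)$ is the supremum of the numbers $\lambda$ for
which the inequalities
\[
 \|\ux\|\le Q,\qquad \|\ux\wedge\uu\|\le Q^{-\lambda}
\]
have $j$ linearly independent solutions in $\bZ^n$ for arbitrarily large $Q$.
Requiring this for all large $Q$ gives $\lbot_{n+1-j}(\uu)$.

\begin{definition}
We denote by $\cS_n\subset\bR^{2n}$ the set of values of
$(\lbot_1,\dots,\lbot_n,\ltop_1,\dots,\ltop_n)$ at the points $\uu\in\bR^n$ with
$\bQ$-linearly independent coordinates for which these exponents are finite. We
call it the \emph{Schmidt--Summerer spectrum}.
\end{definition}

Here is what is known about the problem of describing this set.
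\begin{itemize}
\item For $n=3$, Laurent \cite{La2009} determined the spectrum of the four
 exponents with $j\in\{1,3\}$. Roy \cite{R2017} then described all of $\cS_3$ by an
 explicit list of polynomial inequalities, some of which were also found by
 Schmidt and Summerer \cite{SS2017}.
\item For every $n$, Marnat and Moshchevitin \cite{MM2020} determined the spectra
 of the pairs $(\phibot_1,\phitop_1)$ and $(\phibot_n,\phitop_n)$. These are again
 semi-algebraic.
\item For every $n$, Roy \cite{R2017} proved that the spectrum of
 $(\phibot_1,\dots,\phitop_n)$ is compact and connected, and that self-similar
 $n$-systems (see Section \ref{sec:systems}) provide a dense subset of it. He did
 so more generally for exponents built from arbitrary linear combinations of the
 functions $L_{\uu,j}$.
\item In that general setting, Rivard-Cooke and Roy \cite{RR2020} found spectra
 which are not semi-algebraic, for each $n\ge 4$. This is the closest earlier
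 work. Their linear combinations are designed for the purpose. In \cite{RR2025},
 they call these examples artificial and propose a natural candidate.
\end{itemize}

Our main result concerns the exponents of Schmidt and Summerer themselves. By a
\emph{similarity}, we mean an affine map which multiplies all Euclidean distances
by the same positive constant.

\begin{theorem}
\label{intro:thm:univ}
For each integer $k\ge 1$, there is an integer $n_0(k)$ with the following
property. For each $n\ge n_0(k)$ and each compact subset $X$ of\/ $\bR^k$, there
exists a similarity $\sigma\colon\bR^k\to\bR^{2n}$ such that
\[
 \cS_n\cap\sigma(\bR^k)=\sigma(X).
\]
\end{theorem}

The dimension $n$ does not depend on $X$. For example, when $n\ge n_0(2)$, the
single set $\cS_n$ has a copy of every compact planar set among its plane
sections. This is a universality statement in the spirit of Mn\"ev's theorem
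\cite{Mn1988}, with compact sets in place of semi-algebraic ones.

\begin{corollary}
\label{intro:cor}
For $n\ge n_0(1)$, the set $\cS_n$ is not a countable union of semi-algebraic sets,
and some of its points come from no self-similar $n$-system.
\end{corollary}

One might still hope to decide whether any given relation holds between the
exponents, as one can for $n=3$. Our second main result rules this out.

\begin{theorem}
\label{intro:thm:undec}
Fix a sufficiently large integer $n$. There is no algorithm which, given a finite
system of polynomial equations and inequalities (strict or not) in $2n$ variables
with integer coefficients, decides whether it has a solution in $\cS_n$.
\end{theorem}

Corollary \ref{intro:cor} and Theorem \ref{intro:thm:undec} also hold for the
spectrum of $(\phibot_1,\dots,\phitop_n)$, since the change of variables is
birational over $\bQ$. The dimensions that we need are effective but very large.
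We do not know the smallest $n$ for which these phenomena occur.

The paper is arranged as follows. Section \ref{sec:systems} recalls the
description of $\cS_n$ by $n$-systems. In Section \ref{sec:circuits}, we introduce
discrete dynamical systems called circuits, and attach to each of them a point
$\Lambda$ of $\bR^{2n}$. Section \ref{sec:construction} turns the cycles of a
circuit into self-similar $n$-systems with exponents close to $\Lambda$. The main
difficulty is the converse, since the exponents only bound each successive
minimum separately. It is treated in Section \ref{sec:rigidity}, where we show
that the exponents $\Lambda$ force an $n$-system to follow the circuit in the
limit. In Section \ref{sec:digits}, we build circuits which read the digits of
real numbers. The last two sections deduce the theorems.

The idea of storing a computation in the digits of a point moved by piecewise
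affine maps comes from the theory of analog computation \cite{Mo1990,KCG1994}.
Hilbert's tenth problem was used by Hatami and Norine \cite{HN2011} to prove an
analog of Theorem \ref{intro:thm:undec} for graph densities.

\section{Systems and their limits}
\label{sec:systems}

An \emph{$n$-system} is a continuous map
$\uP=(P_1,\dots,P_n)\colon[q_0,\infty)\to\bR^n$ such that
\begin{equation}
\label{systems:eq}
 0\le P_1(q)\le\cdots\le P_n(q) \et P_1(q)+\cdots+P_n(q)=q,
\end{equation}
and which consists of a locally finite succession of \emph{moves}. During a move,
one component has slope $1$ and the others are constant. If a move of $P_j$ is
followed by a move of $P_k$ with $k>j$, we require that $P_j=\cdots=P_k$ at the
junction. The system is \emph{proper} if $P_1$ is unbounded. It is
\emph{self-similar} if $\uP(\rho q)=\rho\uP(q)$ for some $\rho>1$ and all $q\ge q_0$.

We call $P_j(q)/(q-P_j(q))$ the \emph{ratio} of $P_j$. Its denominator is the sum
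of the other components. So the ratio increases during the moves of $P_j$ and does
not increase between them. The next statement is all that we need from Diophantine
approximation. It follows from Roy's theorem \cite{R2015}, in the form
\cite[Theorem 2.2]{R2017}, and from the compactness proved in
\cite[Theorem 1.2]{R2017}.

\begin{theorem}[Roy]
\label{systems:thm}
A point $(\lbot_1,\dots,\ltop_n)\in\bR^{2n}$ belongs to $\cS_n$ if and only if there
is a proper $n$-system $\uP$ such that, for each $j$, the ratio of $P_j$ has lower
limit $\lbot_j$ and upper limit $\ltop_j$ at infinity. The set $\cS_n$ is closed in
$\bR^{2n}$.
\end{theorem}

We say that $q$ is a \emph{$j$-contact} of a map $\uP$ if $P_j(q)=P_{j+1}(q)$. The
following lemma replaces asymptotic bounds by exact ones.

\begin{lemma}
\label{systems:lemma}
Let $(\lbot_1,\dots,\ltop_n)\in\cS_n$ with $\lbot_1>0$. There is a continuous map
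$\uP\colon(0,\infty)\to\bR^n$ with non-decreasing components which satisfies
\eqref{systems:eq} and the following conditions.
\begin{itemize}
\item[(i)] For each $j$, the ratio of $P_j$ takes its values in
 $[\lbot_j,\ltop_j]$. The ratio of $P_n$ takes the value $\ltop_n$.
\item[(ii)] Let $1\le j<n$ and $0<a<b$. If $(a,b)$ contains no $j$-contact, there
 exists $t\in[a,b]$ such that $P_1,\dots,P_j$ are constant on $[a,t]$ while
 $P_{j+1},\dots,P_n$ are constant on $[t,b]$.
\item[(iii)] For $1\le j<n$, there are arbitrarily small and arbitrarily large
 $j$-contacts.
\end{itemize}
\end{lemma}

We call the number $t$ in (ii) the \emph{$j$-splitting time} of $[a,b]$. All of
these properties are preserved under rescaling, that is when $\uP(q)$ is replaced
by $\rho^{-1}\uP(\rho q)$ with $\rho>0$.

\begin{proof}
Let $\uR$ be an $n$-system given by Theorem \ref{systems:thm}. Choose numbers
$\rho_i\to\infty$ at which the ratio of $R_n$ tends to $\ltop_n$. The maps
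$\rho_i^{-1}\uR(\rho_iq)$ have $1$-Lipschitz components, so a subsequence of them
converges locally uniformly on $(0,\infty)$. The limit $\uP$ has non-decreasing
components and satisfies \eqref{systems:eq} and (i).

Any $n$-system satisfies (ii), because the slope of the sum of its first $j$
components can drop from $1$ to $0$ only at a $j$-contact. If $\uP$ has no
$j$-contact in $(a,b)$, then on any compact subinterval of $(a,b)$ the same is
eventually true of the approximating maps. Taking a limit point of their splitting
times, and then exhausting $(a,b)$, gives (ii).

Finally, we have $cq\le P_1(q)\le P_n(q)\le q$ with $c=\lbot_1/(1+\lbot_1)$. So no
component is constant on an interval $[a,b]$ with $b/a>1/c$. By (ii), each interval
$(a,b)$ with $b/a>1/c^2$ contains a $j$-contact.
\end{proof}

\section{Circuits and their levels}
\label{sec:circuits}

\begin{definition}
\label{circuits:def}
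A \emph{circuit} is a finite sequence of \emph{cells} $p=1,\dots,N$, each of which
is a \emph{buffer} or a \emph{gate}. This list of types is its \emph{pattern}. Each
cell has a \emph{capacity} $w_p\in\bR$, and we require that $\sum_p w_p\le 2$. Each
gate also has \emph{thresholds} $a_p,b_p\in[-5,5]$ and parameters
$\epsilon_p,\kappa_p>0$ with $w_p=\epsilon_p+15\kappa_p$.

When all capacities are non-negative, a \emph{state} is a point $v$ of
$\prod_p[0,w_p]$. The cell $p$ is \emph{full} if $v_p=w_p$, and the \emph{full
state} is the one where all cells are full. For states $v$ and $v'$, we put
\begin{equation}
\label{circuits:eq:u}
 u_p=\sum_{i<p}(v'_i-4v_i).
\end{equation}
We say that $v\to v'$ is a \emph{step} if each gate $p$ satisfies at least one of
the conditions
\[
 \text{(A)}\quad u_p\le a_p,
 \qquad\qquad
 \text{(B)}\quad 0\le\kappa_p(u_p-b_p)\le v'_p-\epsilon_p.
\]
\end{definition}

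Since $|u_p|\le 8$, we always have $|u_p-a_p|\le 13$ and $|u_p-b_p|\le 13$. In
particular, (B) holds as soon as $u_p\ge b_p$ and the gate $p$ is full in $v'$.

We now fix a pattern. Until the end of Section \ref{sec:rigidity}, the integer $n$
is assumed large in terms of this pattern only. Given thresholds for the gates and
capacities for the buffers, we define the parameters of the gates, together with
numbers $l_j$ and $r_j$ for $1\le j<n$. We call these indices $j$ \emph{levels}.

Let $N'$ be the number of buffers plus three times the number of gates. Put
\[
 M=n-1-\lfloor\log_3n\rfloor,\qquad K=M-N'-3,\qquad S=3(K+8)/4,
\]
\[
 r_1=\cdots=r_{K-2}=1/2,\qquad r_{K-1}=1,\qquad r_K=4,\qquad r_{K+1}=8,
\]
so that $r_1+\cdots+r_K=2S/3$. The levels $K+2,\dots,M-2$ are allotted to the cells
in order.
\begin{itemize}
\item A buffer receives one level $j$, and we put $r_j=3r_{j-1}$.
\item A gate $p$ receives three levels $j-1$, $j$, $j+1$. Writing
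\[
 (z,m,r)=(r_{j-1},r_j,r_{j+1}) \et C=2S-3(r_{K+1}+\cdots+r_{j-1}),
\]
we define these numbers by
\begin{equation}
\label{circuits:eq:gate}
 m=6r_{j-2},\quad \frac{4z(S-m)}{m}=C-4m-b_p,\quad \frac{4mS}{r}=C-3m-a_p.
\end{equation}
We then put $\epsilon_p=r-4z$ and $\kappa_p=m/(S-m)$.
\end{itemize}
Next, we set $r_{M-1}=3r_{M-2}$, $r_M=4r_{M-1}$, and
\[
 r_j=g^{j-M}r_M\quad(M<j\le n-2),\qquad l_{n-1}=g^{n-1-M}r_M,
\]
where $g>0$ is determined by the condition
\begin{equation}
\label{circuits:eq:sum}
 r_{K+1}+\cdots+r_{n-2}+l_{n-1}=S/3.
\end{equation}
None of these numbers depends on the capacities of the buffers. The last level $j$
of a cell $p$ is called its \emph{free level}, and for it we put $l_j=r_j-w_p$. For
all other $j\le n-2$, we put $l_j=r_j$. Finally, we set
$r_{n-1}=l_{n-1}+\sum_pw_p$.

We call \emph{regular} the levels among $K+2,\dots,n-1$ other than $M$ and other
than the second and third levels of the gates.

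\begin{lemma}
\label{circuits:lemma}
The numbers $\epsilon_p$ and $\kappa_p$ are positive continuous functions of the
thresholds. They tend uniformly to $0$ as $n\to\infty$, while $l_{n-1}/S$ tends
uniformly to $2/9$. For a gate with levels $j-1,j,j+1$, we have
\begin{equation}
\label{circuits:eq:ineq}
 4z<2m<r \et l_{j+1}=4z-15\kappa_p\ge m+28.
\end{equation}
If all capacities lie in $[0,2]$ and $j$ is regular, then
\begin{equation}
\label{circuits:eq:regular}
 2.7\le y/y'\le 3.3\quad\text{for all $y\in[l_j,r_j]$ and $y'\in[l_{j-1},r_{j-1}]$.}
\end{equation}
\end{lemma}

\begin{proof}
For a gate, the number $C_0=C+3z<2S$ involves only earlier levels, and
\eqref{circuits:eq:gate} gives
\[
 z=\frac{m(C_0-4m-b_p)}{4S-m}\et r=\frac{4mS}{C-3m-a_p}.
\]
By induction on the cells, $r_{K+1},\dots,r_M$ are continuous in the thresholds and
bounded independently of $n$. Moreover $m\ge48$, $z<m/2$ and $r>2m$, with
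$z/m\to1/2$ and $r/m\to2$ uniformly. This proves the assertions about the gates.

With $e=\lfloor\log_3n\rfloor$, condition \eqref{circuits:eq:sum} reads
$r_M(g+\cdots+g^e)=S/3+O(1)$. Since $S\asymp 3^e$, we get $g\to3$ and
$l_{n-1}/S\to2/9$. Thus $r_j/r_{j-1}\to3$ uniformly for regular $j$. As $r_i\ge24$ at
each free level $i$, the quotient in \eqref{circuits:eq:regular} lies between
$3\cdot22/24-o(1)$ and $3\cdot24/22+o(1)$.
\end{proof}

We attach to these data the point $\Lambda=(\lbot_1,\dots,\ltop_n)$ given by
\begin{equation}
\label{circuits:eq:Lambda}
 (\lbot_j,\ltop_j)=
 \begin{cases}
  (8S-3j+3)^{-1}\,(1,\,4) &\text{if $1\le j\le K-2$,}\\
  \big(1/(2S+15),\ 1/S\big) &\text{if $j=K-1$,}\\
  \big(l_{j-1}/S,\ r_j/S\big) &\text{if $K\le j\le n-1$,}\\
  \big(l_{n-1}/S,\ 4r_{n-1}/S\big) &\text{if $j=n$.}
 \end{cases}
\end{equation}
The next two sections are devoted to the following result.

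\begin{theorem}
\label{circuits:thm}
Suppose that $\sum_pw_p\le2$, so that the above data form a circuit.
\begin{itemize}
\item[(i)] Suppose that all capacities are non-negative, and that some closed
 sequence of steps passes through the full state and through a state $v$ with
 $\sum_pv_p\le\xi$. Then $\cS_n$ contains a point $\Lambda'$ with
 $\|\Lambda'-\Lambda\|_\infty\le\xi$.
\item[(ii)] If $\Lambda\in\cS_n$, then all capacities are non-negative and there is
 an infinite sequence of steps starting from the full state.
\end{itemize}
\end{theorem}

Both parts use the following reformulation of (A) and (B). For a gate $p$ and
states $v$ and $v'$, put
\[
 T=C-4m-u_p \et x=\kappa_pT,
\]
so that $x$ is the solution of $x/(T+x)=m/S$. By \eqref{circuits:eq:gate}, we have
\begin{equation}
\label{circuits:eq:T}
 4z/\kappa_p=T+u_p-b_p \et 4mS/r=T+m+u_p-a_p.
\end{equation}
Consequently,
\begin{equation}
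\label{circuits:eq:AB}
 \text{(A)}\iff\frac{4m}{T+m}\le\frac rS,
 \qquad
 \text{(B)}\iff r-v'_p\le x\le4z.
\end{equation}

\section{Construction of self-similar systems}
\label{sec:construction}

In this section, we prove Theorem \ref{circuits:thm} (i). A step of the circuit
will correspond to dividing $q$ by $4$, so the circuit runs backwards in time.

To a state $v$, we attach numbers $y_j\in[l_j,r_j]$. We put $y_j=r_j-v_p$ if $j$ is
the free level of a cell $p$, $y_j=r_j$ for the other $j\le n-2$, and
$y_{n-1}=l_{n-1}+\sum_pv_p$. They form a non-decreasing sequence with
$y_1+\cdots+y_{n-1}=S$. We also put $y_0=y_1=1/2$.

Let $v^+\to v$ be a step, and let $y_j^+$ be the numbers attached to $v^+$. We join
the point $(y_0,\dots,y_{n-1})$ to the point $4(y_0^+,\dots,y_{n-1}^+)$ by the
following moves, omitting those of length zero.

\smallskip
\noindent\textbf{Ascent.} For $j=1,\dots,n-1$, raise $P_j$ from $y_{j-1}$ to $y_j$.
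Then raise $P_n$ from $y_{n-1}$ to $4y_{n-1}^+$.

\smallskip
\noindent\textbf{Descent.} For $j=n-1,\dots,1$, raise $P_j$ from $y_j$ to
$4y_{j-1}^+$. At a gate with levels $j-1,j,j+1$, the pair $(P_j,P_{j+1})$ thus
follows the path
\begin{equation}
\label{construction:eq:A}
 (m,y_{j+1})\to(m,4m)\to(4z,4m).
\end{equation}
If (A) fails at this gate, then (B) holds, so $y_{j+1}\le x\le4z$ by
\eqref{circuits:eq:AB}. In that case we use instead the path
\begin{equation}
\label{construction:eq:B}
 (m,y_{j+1})\to(m,x)\to(x,x)\to(x,4m)\to(4z,4m).
\end{equation}

By Lemma \ref{circuits:lemma}, no move has negative length. The components stay
ordered, and the index of the moving component increases only at a contact.

\begin{lemma}
\label{construction:lemma}
During each of these moves, the ratio of the moving component $P_j$ lies in
$[\lbot_j,\ltop_j]$.
\end{lemma}

\begin{proof}
In the ascent, only components $P_j$ with $j\ge K-1$ move. We then have $q-P_j=S$,
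and the claim is immediate from \eqref{circuits:eq:Lambda}.

Consider the descent. If $j$ is not the second or third level of a gate, then
during the move of $P_j$ we have
\[
 q-P_j=\Sigma_j:=\sum_{i=1}^{j-1}y_i+4\sum_{i=j}^{n-1}y_i^+.
\]
For $j\le K-1$, this gives $\Sigma_j=4S-3(j-1)/2$. So, for $j\le K-2$, the ratio goes
exactly from $\lbot_j$ to $\ltop_j$. For $j=K-1$, it goes from $1/(2S+15)$ to
$2/(2S+15)<1/S$. The components $P_K$ and $P_M$ do not move. As $\Sigma_{K+1}=2S$, the
ratio of $P_{K+1}$ goes from $4/S$ to $8/S$.

If $j$ is regular, then $U=y_j+\cdots+y_{n-1}$ lies between $l_{n-1}$ and $S/3$, and
$|\Sigma_j-S-3U|\le8$. Thus $1.6S\le\Sigma_j\le2.1S$, and
\eqref{circuits:eq:regular} yields
\[
 \frac{y_j}{\Sigma_j}\ge\frac{2.7\,l_{j-1}}{2.1\,S}\ge\lbot_j
 \et
 \frac{4y_{j-1}^+}{\Sigma_j}\le\frac{4r_j}{2.7\cdot1.6\,S}\le\ltop_j.
\]

It remains to treat the paths \eqref{construction:eq:A} and
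\eqref{construction:eq:B} at a gate $p$. Along them, the sum of the other $n-2$
components is
\begin{equation}
\label{construction:eq:T}
 \sum_{i=1}^{j-1}y_i+4\Big(S-m-\sum_{i=1}^{j-1}y_i^+\Big)=C-4m-u_p=T,
\end{equation}
and we have $S<T<T+4m<2S$. The required ranges are $[z/S,m/S]$ for $P_j$ and
$[m/S,r/S]$ for $P_{j+1}$. At the point $(x,x)$, both ratios are equal to $m/S$. We
check the other endpoints of the moves using \eqref{circuits:eq:ineq},
\eqref{circuits:eq:T} and the identity $S/m=1+1/\kappa_p$.

The ratio of $P_j$ is always at least $m/(2S)>z/S$. At the point $(4z,4m)$, it is at
most $m/S$ because
\[
 4zS/m=T+u_p-b_p+4z\le T+4m.
\]
The ratio of $P_{j+1}$ is at least $m/S$ at the point $(m,y_{j+1})$ because
\[
 l_{j+1}S/m=T+u_p-b_p-15+l_{j+1}\ge T+m.
\]
It is at most $r/S$ at $(m,4m)$ when (A) holds, by \eqref{circuits:eq:AB}. On the
path \eqref{construction:eq:B}, it is at most $r/S$ at $(m,x)$ since $x<r$. The same
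holds at $(x,4m)$, since $x\ge m+28$ gives $T+x\ge4mS/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circuits:thm} (i)]
Run through the closed sequence of steps backwards, repeatedly, and concatenate
the corresponding paths, multiplying the $i$-th one by $4^i$. At each junction, a
move of $P_1$ is followed by a move of $P_{K-1}$, and we have $P_1=\cdots=P_{K-1}$. So
we obtain a proper self-similar $n$-system.

The extreme values of the ratio of $P_j$ occur at endpoints of moves of $P_j$. By
Lemma \ref{construction:lemma}, they lie in $[\lbot_j,\ltop_j]$. For $j\le K-1$, both
bounds are attained on each path. For the full state, we have $y_j=l_j$ for
$j\le n-2$ and $y_{n-1}=r_{n-1}$. For the state with $\sum_p v_p\le\xi$, we have
$y_j\ge r_j-\xi$ for $j\le n-2$ and $y_{n-1}\le l_{n-1}+\xi$. Thus, for $j\ge K$, the
ascents come within $\xi/S$ of both bounds in each period. We conclude by Theorem
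\ref{systems:thm}.
\end{proof}

\section{A rigidity result}
\label{sec:rigidity}

We now prove Theorem \ref{circuits:thm} (ii). Suppose that $\Lambda\in\cS_n$, and let
$\uP$ be a map given by Lemma \ref{systems:lemma}. We first use the levels near $K$
to impose the period $4$. Then the value of $\ltop_n$ forces one ascent to be as in
Section \ref{sec:construction} up to the level $M$, and the relation $r_M=4r_{M-1}$
transmits this to all earlier ascents. Throughout, we use the fact that each
function $q-P_j(q)$ is non-decreasing.

\begin{lemma}
\label{rigidity:lemma:clock}
After rescaling $\uP$, its $K$-contacts are the numbers $4^i(S+4)$ with $i\in\bZ$. At
such a point, we have $P_K=4^{i+1}$ and $P_1+\cdots+P_K=4^i\cdot2S/3$.
\end{lemma}

\begin{proof}
We have $\ltop_{K-1}=\lbot_K=1/S$ and $\ltop_K=\lbot_{K+1}=4/S$. So
$P_{K-1}=P_K=\rho$ at a $(K-1)$-contact $\rho(S+1)$, and $P_K=P_{K+1}=4\rho$ at a
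$K$-contact $\rho(S+4)$. We say that $\rho$ is \emph{good} if both of these numbers
are contacts of the indicated kinds. Then $P_K$ increases by $3\rho$ on the interval
of length $3\rho$ between them, so all other components are constant there.

Let $\rho(S+4)$ be a $K$-contact and let $\rho^*(S+1)$ be the last $(K-1)$-contact
before it. Comparing the values of $q-P_K(q)$ gives $\rho^*\le\rho$. Put
$I=[\rho^*(S+1),\rho(S+4)]$. The ratio of $P_K$ is maximal at the right endpoint of
$I$, so $P_K$ is not constant on any interval ending there. Thus the $(K-1)$-splitting
time of $I$ is that endpoint, and
\begin{equation}
\label{rigidity:eq:rho}
 P_{K-1}(\rho(S+4))=\rho^*\le\rho.
\end{equation}
Suppose moreover that $\rho(S+4)$ is the first $K$-contact after some $(K-1)$-contact.
Then $I$ has no $K$-contact in its interior. The ratio of $P_K$ is minimal at the left
endpoint of $I$, which is therefore the $K$-splitting time. So only $P_K$ varies on
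$I$, whence $\rho^*=\rho$. This shows that there are arbitrarily large good numbers.

Suppose now that $4$ is good. There is no $K$-contact in $[4S+4,4S+16)$. Let
$\rho(S+4)$ be the last one before that interval. Then $4\rho\le P_K(4S+4)=4$. Let $t$ be
the $K$-splitting time of $[\rho(S+4),4S+16]$. Since $P_{K+1}(t)=16$ and
$\ltop_{K+1}=8/S$, we have $t\ge2S+16$. Using \eqref{rigidity:eq:rho} and the value of
$\lbot_{K-1}$, we find that
\[
 1\ge\rho\ge\rho^*=P_{K-1}(t)\ge\frac{t}{2S+16}\ge1.
\]
Thus $\rho=\rho^*=1$ and $t=2S+16$. So $1$ is good, there is no $K$-contact in
$(S+4,4S+16)$, and $P_1+\cdots+P_K$ increases by $2S$ on that interval.

By rescaling, the same argument applies to any good number. This gives the set of
$K$-contacts. The last formula follows from $\sum_{i<0}4^i\cdot2S=2S/3$.
\end{proof}

From now on, $\uP$ is normalized as in the lemma. The maps
$\uP^{(i)}(q)=4^{-i}\uP(4^iq)$ with $i\in\bZ$ have the same properties, and what
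follows applies to each of them. Put $q_K=S+4$. For $K<j<n$, let $q_j$ be the first
$j$-contact with $q_j\ge q_{j-1}$. Define
\[
 y_j=P_{j+1}(q_K)\et S_j=q_j-y_j\qquad(K\le j<n).
\]
Lemma \ref{rigidity:lemma:clock} gives $y_K=4$, $S_K=S$ and
\begin{equation}
\label{rigidity:eq:sum}
 y_{K+1}+\cdots+y_{n-1}=S/3.
\end{equation}
We denote by $q_j^+$, $y_j^+$ and $S_j^+$ the numbers attached to the next map,
$\uP(4q)/4$.

\begin{lemma}
\label{rigidity:lemma:ascent}
For $K\le j<n$, the components $P_{j+1},\dots,P_n$ are constant on $[q_K,q_j]$. We have
\begin{equation}
\label{rigidity:eq:S}
 S=S_K\le\cdots\le S_{n-1}\et l_j\le Sy_j/S_j\le r_j\quad(K\le j<n).
\end{equation}
All capacities are non-negative, and $q_{n-1}<4q_K$. Finally, $y_{n-1}\le r_{n-1}$, with
equality only if $y_j=l_j$ and $S_j=S$ for $K\le j\le n-2$.
\end{lemma}

\begin{proof}
The first assertion is trivial for $j=K$. Suppose that it holds for $j-1$. If
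$y_{j-1}=y_j$, then $q_j=q_{j-1}$ and it holds for $j$. Otherwise, $[q_K,q_j)$ contains no
$j$-contact. The ratio of $P_{K+1}$ is minimal at $q_K$, so $P_{K+1}$ is not constant on
any interval starting there. Thus the $j$-splitting time of $[q_K,q_j]$ is $q_K$, as
required.

It follows that $P_j(q_j)=P_{j+1}(q_j)=y_j$. For $j>K$, the numbers $S_{j-1}$ and $S_j$
are therefore the values of $q-P_j(q)$ at $q_{j-1}$ and $q_j$. Moreover,
$\lbot_{j+1}\le y_j/S_j\le\ltop_j$. This proves \eqref{rigidity:eq:S}. In particular
$l_j\le r_j$, so all capacities lie in $[0,2]$.

By \eqref{rigidity:eq:S}, we have $y_j\ge l_j$, with equality only if $S_j=S$. By
\eqref{circuits:eq:sum}, we also have $l_{K+1}+\cdots+l_{n-2}+r_{n-1}=S/3$. Comparing
with \eqref{rigidity:eq:sum} gives the last assertion. Then
$S_{n-1}\le Sr_{n-1}/l_{n-1}\le2S$, and so $q_{n-1}\le7S/3<4q_K$.
\end{proof}

We say that $\uP$ is \emph{exact} if $S_M=S$. Then, for $K<j\le M$, we have $S_j=S$ and
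$l_j\le y_j\le r_j$, and only $P_j$ varies on $[q_{j-1},q_j]$. An exact map thus defines a
state $v$, given by $v_p=r_j-y_j$ where $j$ is the free level of the cell $p$.

\begin{lemma}
\label{rigidity:lemma:exact}
There is an integer $i_0$ such that $\uP^{(i)}$ is exact for each $i\le i_0$, and such
that the state of\/ $\uP^{(i_0)}$ is the full state.
\end{lemma}

\begin{proof}
The ratio of $P_n$ takes the value $4r_{n-1}/S$ at some point $t$. Upon replacing $\uP$
by a suitable $\uP^{(i)}$, we may assume that $q_{n-1}\le t\le4q_{n-1}^+$. Then
\[
 P_n(t)\le4y_{n-1}^+\et t-P_n(t)\ge S_{n-1}\ge S.
\]
So $y_{n-1}^+\ge r_{n-1}$. By Lemma \ref{rigidity:lemma:ascent}, the map $\uP(4q)/4$ is
exact and its state is the full state.

It remains to show that $\uP$ is exact whenever $\uP(4q)/4$ is. In that case, we have
$y_{M-1}^+=r_{M-1}$, and so
\[
 l_MS_M/S\le y_M=P_M(q_M)\le P_M(4q_K)=4y_{M-1}^+=l_M.
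\]
Thus $S_M=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circuits:thm} (ii)]
Suppose that $\uP(q)$ and $\uP(4q)/4$ are exact, with respective states $v$ and $v^+$. By
Lemma \ref{rigidity:lemma:exact}, it suffices to show that $v^+\to v$ is a step.

Fix a gate $p$ with levels $j-1,j,j+1$, and put $I=[q_{j+2},4q_{j-2}^+]$. On this
interval, the pair $(P_j,P_{j+1})$ goes from $(m,r-v_p)$ to $(4z,4m)$. Since $j+2$ is
regular, we have throughout $I$
\[
 P_{j-1}\le4y_{j-2}^+<m\le P_j\et P_{j+1}\le4m<y_{j+2}\le P_{j+2}.
\]
So $I$ has a $(j+1)$-splitting time $t_1$ and a $(j-1)$-splitting time $t_2$. Within $I$,
the pair $(P_j,P_{j+1})$ is constant before $t_1$ and after $t_2$. Hence $t_1<t_2$.

On $[t_1,t_2]$, the components $P_1,\dots,P_{j-1}$ have the same values as at the left
endpoint of $I$, and $P_{j+2},\dots,P_n$ have the same values as at its right endpoint.
By Lemma \ref{rigidity:lemma:clock} and \eqref{rigidity:eq:sum}, the sum of these $n-2$
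components is
\[
 \frac{2S}{3}+\sum_{K<i<j}y_i+4\Big(\frac S3-m-\sum_{K<i<j}y_i^+\Big)=C-4m-u_p=T.
\]

Suppose that $(t_1,t_2)$ contains a $j$-contact. As $\ltop_j=\lbot_{j+1}=m/S$, the common
value $x$ of $P_j$ and $P_{j+1}$ there satisfies $x/(T+x)=m/S$. It also satisfies
$r-v_p\le x\le4z$. So (B) holds, by \eqref{circuits:eq:AB}. Otherwise, we have
$(P_j,P_{j+1})=(m,4m)$ at the $j$-splitting time of $[t_1,t_2]$. Then
$4m/(T+m)\le\ltop_{j+1}=r/S$, and (A) holds.
\end{proof}

\section{Digit systems}
\label{sec:digits}

We now use circuits to simulate a simpler kind of dynamics.

\begin{definition}
A \emph{digit system} in $\bR^R$ is a finite non-empty set $D\subset\bQ^R$ on which some
linear form is positive. An \emph{orbit} of a point $\theta\in\bR^R$ is an infinite
sequence $(\uz^i)_{i\ge0}$ with
\[
 \uz^0=\theta\et\uz^{i+1}=4(\uz^i-\ud^i),\quad\text{where }\ud^i\in D\cup\{0\}.
\]
It is \emph{alternating} if $\ud^i=0$ exactly when $i$ is odd.
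\end{definition}

\begin{proposition}
\label{digits:prop}
Let $D$ be a digit system in $\bR^R$ and let $H$ be a positive integer. For each
sufficiently large $n$, there exist a linear similarity $\Psi\colon\bR^R\to\bR^{2n}$
defined over $\bQ$ and a set $\Gamma\subset[0,H]^R\times\bR^{2n}$, semi-algebraic over $\bQ$
and projecting onto $[0,H]^R$, with the following properties. Let
$(\theta,\beta)\in\Gamma$ and let $\uh\in\bR^R$ with $h_1+\cdots+h_R=H$.
\begin{itemize}
\item[(i)] If $\beta+\Psi(\uh)\in\cS_n$, then $\theta$ has an orbit in
 $\prod_\tau[-1,h_\tau]$.
\item[(ii)] If each $h_\tau$ is at least $2$ and $\theta$ has an alternating orbit in
 $\prod_\tau[0,h_\tau]$, then $\beta+\Psi(\uh)\in\cS_n$.
\end{itemize}
\end{proposition}

The proof occupies the rest of this section. The circuit will have one large buffer,
whose variation tells all gates which digit is being used, and $R$ small buffers, which
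hold the coordinates of the orbit.

\smallskip
\noindent\textbf{Constants.}
Choose a rational linear form $\ell$ which is positive and injective on $D$, with
$|\ell|\le10^{-3}$ on $D\cup[-1,H]^R$. List the elements of $D\cup\{0\}$ as
$\ud_1=0,\ud_2,\dots,\ud_J$ by increasing values of $\ell$. The sequence
\[
 c_{-1}=2,\quad c_0=0,\quad c_s=-1-4\ell(\ud_s)\ \ (1\le s\le J),\quad c_{J+1}=-3/2
\]
is strictly decreasing. Let $3\gamma$ be its smallest gap, so that $\gamma<1/500$. Choose a
rational $\delta>0$ such that $\delta RH\le\gamma/100$ and $\delta\|\ud\|_1\le\gamma/100$ for
each $\ud\in D$. For $0\le\tau\le R$ and $1\le s\le J$, put
\[
 F_\tau(\uz)=1/3+\ell(\uz)+\delta(z_1+\cdots+z_\tau)\et c_{\tau,s}=1/3-4F_\tau(\ud_s).
\]
Then $|c_{\tau,s}-c_s|\le\gamma/25$ and
\begin{equation}
\label{digits:eq:F}
 F_\tau\big(4(\uz-\ud_s)\big)=4F_\tau(\uz)+c_{\tau,s}.
\end{equation}

\smallskip
\noindent\textbf{The circuit.}
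The pattern is
\[
 B_0,\ G_0,\ B_1,\ G_1,\ \dots,\ B_R,\ G_R,\ *,
\]
where each $B_\tau$ is a buffer, $*$ is a gate, and each $G_\tau$ is a \emph{block} of $2J+2$
gates. Within a block, the gates are named, in order,
\[
 J^-,\ \dots,\ 1^-,\ 0^-,\ 0^+,\ 1^+,\ \dots,\ J^+.
\]
The capacity of $B_0$ is $1$, and that of $B_\tau$ is $\delta h_\tau$ for $\tau\ge1$. By Lemma
\ref{circuits:lemma}, we may take $n$ so large that the gates have total capacity at
most $\delta$, whatever their thresholds.

Let $W_p$ be the total capacity of the gates which precede $p$. In each block, put
$\omega_1^-=\omega_1^+=0$ and, for $2\le s\le J$,
\[
 \omega_s^-=w_{2^-}+\cdots+w_{s^-}-\epsilon_{s^-},\qquad
 \omega_s^+=w_{1^+}+\cdots+w_{(s-1)^+}.
\]
We require the thresholds of the gates of $G_\tau$, and those of the last gate, to be as
follows, where $1\le s\le J$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
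 p & a_p & b_p\\ \hline
 s^- & c_{s+1}+\gamma & c_{\tau,s}+\omega_s^--3W_p\\
 s^+ & c_{\tau,s}-\omega_s^+-3W_p & c_{s-1}-\gamma\\
 0^- & c_1+\gamma & F_\tau(\theta)+W_p\\
 0^+ & F_\tau(\theta)+W_p & c_{-1}-\gamma\\
 {*} & -4(1+\delta H+W_*) & -5/2
\end{array}
\]
The entries of this table lie in $[-5,5]$. They are themselves continuous functions of
the thresholds, through the parameters of the gates. So, for each $\theta\in[0,H]^R$, these
equations have a solution by Brouwer's fixed point theorem. They do not involve $\uh$.

For any solution, and for $\uh$ with sum $H$, formula \eqref{circuits:eq:Lambda} takes the
form $\Lambda=\beta+\Psi(\uh)$. Here $\beta$ is independent of $\uh$, while $\Psi(\uh)$ has the
entries $-\delta h_1/S,\dots,-\delta h_R/S$ in $R$ fixed positions and zeros elsewhere. Let
$\Gamma$ be the set of all pairs $(\theta,\beta)$ obtained in this way. The whole construction
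is given by polynomial conditions with rational coefficients. So $\Gamma$ is semi-algebraic
over $\bQ$ by the Tarski--Seidenberg theorem \cite{Se1954}.

We record two estimates. For $s\ge1$, the thresholds $b_{s^-}$ and $a_{s^+}$ lie within
$\gamma/10$ of $c_s$. Moreover, for any states $v,v'$ and any gate $p$,
\begin{equation}
\label{digits:eq:u}
 |u_p-u|\le\gamma/10,\quad\text{where}\quad u=v'_{B_0}-4v_{B_0}.
\end{equation}
We also put $E_p(v)=\sum_{i<p}v_i-W_p$. This is a non-increasing function of $p$ along each
block, and
\begin{equation}
\label{digits:eq:E}
 u_p=E_p(v')-4E_p(v)-3W_p.
\end{equation}

\begin{proof}[Proof of Proposition \ref{digits:prop} (i)]
By Theorem \ref{circuits:thm} (ii), we have $0\le h_\tau\le H$ for each $\tau$, and there is an
infinite sequence of steps starting from the full state. We say that a state $v$
\emph{represents} a point $\uz\in\bR^R$ if, in each block $G_\tau$,
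\[
 E_{1^+}(v)\le F_\tau(\uz)\le E_{1^-}(v).
\]
If $p$ lies in $G_\tau$ and $p'$ in $G_{\tau-1}$, then $E_p(v)-E_{p'}(v)$ lies between
$v_{B_\tau}-\delta$ and $v_{B_\tau}$. When $v$ represents $\uz$, the same is therefore true of
$F_\tau(\uz)-F_{\tau-1}(\uz)=\delta z_\tau$, and so $\uz\in\prod_\tau[-1,h_\tau]$. Likewise we have
$|v_{B_0}-F_0(\uz)|\le\delta$, and thus
\begin{equation}
\label{digits:eq:B0}
 |v_{B_0}-1/3|\le0.002.
\end{equation}

In the first step $v\to v'$, we have $u_*=a_*+\sum_{i<*}v'_i\le-3<b_*$. So (A) holds at $*$,
which means that $v'_i=0$ for each cell $i\ne*$.

In the second step $v\to v'$, we therefore have $u_p=E_p(v')+W_p\in[0,1.1]$ for each gate $p$.
In each block $G_\tau$, this forces (B) at $0^-$ and (A) at $0^+$, whence
\[
 E_{1^+}(v')\le E_{0^+}(v')\le F_\tau(\theta)\le E_{0^-}(v')\le E_{1^-}(v').
\]
Thus $v'$ represents $\theta$.

It now suffices to show that, if $v$ represents $\uz$ and $v\to v'$ is a step, then $v'$
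represents $\uz'=4(\uz-\ud_s)$ for some $s$. By \eqref{digits:eq:B0}, we have
$-1.35\le u\le-0.32$. Choose $s\in\{1,\dots,J\}$ with $|u-c_s|$ minimal. Then
\[
 c_{s+1}+3\gamma/2\le u\le c_{s-1}-3\gamma/2.
\]
By \eqref{digits:eq:u}, in each block $G_\tau$, condition (A) fails at $s^-$ and condition (B)
fails at $s^+$. So (B) holds at $s^-$, which gives $v'_{s^-}\ge\epsilon_{s^-}$ and
$u_{s^-}\ge b_{s^-}$, while (A) holds at $s^+$. Using \eqref{digits:eq:E} and
\eqref{digits:eq:F}, we obtain
\begin{align*}
 E_{1^-}(v')&\ge E_{s^-}(v')-\omega_s^-\ge4E_{s^-}(v)+c_{\tau,s}\ge F_\tau(\uz'),\\
 E_{1^+}(v')&\le E_{s^+}(v')+\omega_s^+\le4E_{s^+}(v)+c_{\tau,s}\le F_\tau(\uz').
 \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{digits:prop} (ii)]
Let $(\uz^i)$ be the given orbit, with digits $\ud^i$. We define states $v^i$. First fill all
gates, put $F_0(\uz^i)$ in $B_0$, and put $\delta z^i_\tau$ in $B_\tau$ for $\tau\ge1$. For even $i$,
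this is $v^i$, and we have $E_p(v^i)=F_\tau(\uz^i)$ throughout $G_\tau$.

For odd $i$, we have $\ud^{i-1}=\ud_s$ with $s\ge2$, and we modify each block as follows. We
empty the gates $t^-$ with $2\le t<s$, reduce the content of $s^-$ to $\epsilon_{s^-}$, and add
the amount $\omega_s^-$ so removed to the preceding buffer. We also empty the gates $t^+$ with
$1\le t<s$, and add the amount $\omega_s^+$ to the following buffer, if there is one. The result
$v^i$ is a state, because $z^i_\tau=z^{i+1}_\tau/4\le h_\tau/4$ gives
$\delta z_\tau^i+\delta\le\delta h_\tau$. In $G_\tau$, it satisfies
\[
 E_{1^\pm}(v^i)=F_\tau(\uz^i),\quad E_{s^-}(v^i)=F_\tau(\uz^i)+\omega_s^-,\quad
 E_{s^+}(v^i)=F_\tau(\uz^i)-\omega_s^+.
\]

We claim that $v^i\to v^{i+1}$ is a step for each $i\ge0$. Write $\ud^i=\ud_s$. For either parity
of $i$, formulas \eqref{digits:eq:F} and \eqref{digits:eq:E} give $u_{s^-}=b_{s^-}$ and
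$u_{s^+}=a_{s^+}$ in each block. So (B) holds at $s^-$ and (A) holds at $s^+$. By
\eqref{digits:eq:u}, all $u_p$ then lie within $\gamma/2$ of $c_s$. Hence (A) holds at the gates
$t^\pm$ with $t<s$. The gates $t^\pm$ with $t>s$ and the gate $*$ have $u_p\ge b_p$ and are full
in $v^{i+1}$, so they satisfy (B). This proves the claim.

We now close up a long initial segment of this sequence. Let $i_1$ be a large even integer,
and put
\[
 \xi=4^{-i_1-1}\big(3/4-F_0(\uz^{i_1})\big)>0.
\]
For $0\le i\le i_1$, add $4^{i+1}\xi$ to the content of $B_0$ in $v^i$. These contents remain in
$[0,1]$, the last one becomes $3/4$, and the numbers $u_p$ do not change. Increase the capacity
of $B_0$ to $1+\xi/4$, keeping all thresholds, and let $v^{-2}$ be the new full state. Let $v^{-1}$
be the state with $\xi$ in $B_0$ and $0$ elsewhere. There are three more steps.
\begin{itemize}
\item For $v^{-2}\to v^{-1}$, we have $u_*=a_*$, and $u_p\le-4$ at the other gates. So (A) holds
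 everywhere.
\item For $v^{-1}\to v^0$, we have $u_p=F_\tau(\theta)+W_p$ in $G_\tau$. So (A) holds at $0^+$. All
 other gates, including $*$, have $u_p\ge b_p$ and are full in $v^0$.
\item For $v^{i_1}\to v^{-2}$, we have $|u_p+2|\le0.1$ at each gate. So (B) holds at $*$. The other
 gates satisfy (A), since they have $a_p\ge-3/2$.
\end{itemize}
By Theorem \ref{circuits:thm} (i), the set $\cS_n$ contains a point within $\xi$ of the point
attached to the modified circuit. As $i_1\to\infty$, the number $\xi$ tends to $0$ and the latter
point tends to $\beta+\Psi(\uh)$. The conclusion follows since $\cS_n$ is closed.
\end{proof}

\section{Sections of the spectrum}
\label{sec:sections}

To prove Theorem \ref{intro:thm:univ}, we store in the digits of $\theta$ an infinite list of
tests which together define $X$. The digit system itself depends only on $k$.

Let $\ue_1,\dots,\ue_{2k}$ be the canonical basis of $\bR^{2k}$. An \emph{instruction} is a pair
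$I=(\ux,Z)$, where $\ux\in\{0,\dots,15\}^{2k}$ and where $Z$ is one of the sets
\[
 \{0\},\qquad Z_V=\{-\ue_j/8\,;\,j\in V\},\qquad Z^*=\{2\ue_1,\dots,2\ue_{2k}\},
\]
with $V$ a non-empty subset of $\{1,\dots,2k\}$. Let $\cI$ be the set of instructions and let
$(\uf_I)_{I\in\cI}$ be the canonical basis of $\bR^{\cI}$. In $\bR^R=\bR^{2k}\times\bR^{\cI}$, we put
\[
 D=\big\{(\ux/16+\ut,\ \uf_I)\,;\ I=(\ux,Z)\in\cI,\ \ut\in Z\big\}.
\]
This is a digit system, as the coordinates indexed by $\cI$ have sum $1$ on $D$. For
$\uy\in\bR^k$, we define
\[
 Y=(y_1,\dots,y_k,1-y_1,\dots,1-y_k)\et\uh(\uy)=(2,\dots,2)+(Y,0).
\]
The coordinates of $\uh(\uy)$ have sum $H=2R+k$. We choose $n_0(k)$ so that Proposition
\ref{digits:prop} applies to $D$ and $H$ for each $n\ge n_0(k)$.

\begin{proof}[Proof of Theorem \ref{intro:thm:univ}]
After a similarity of $\bR^k$, we may assume that $X\subset(0,1)^k$. A \emph{test} is a triple
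$(V,m,\ua)$, where $V$ is as above, $m\ge1$, and $\ua=\sum_{t=1}^m16^{-t}\ux^{(t)}$ with each
$\ux^{(t)}$ in $\{0,\dots,15\}^{2k}$. It is \emph{valid} if, for each $\uy\in X$, there exists
$j\in V$ with $a_j+16^{-m}\le Y_j$. We encode a test by the word
\[
 (0,Z_V),\ (\ux^{(1)},Z^*),\ (\ux^{(2)},\{0\}),\ \dots,\ (\ux^{(m)},\{0\}).
\]
The valid tests form a countably infinite set. Concatenating their words gives a sequence of
instructions $I_i=(\ux_i,Z_i)$ with $i\ge0$. Put
\[
 \theta=\sum_{i\ge0}16^{-i}(\ux_i/16,\ \uf_{I_i})
 \et
 \eta^i=\sum_{t\ge0}16^{-t-1}\ux_{i+t}\in[0,1]^{2k}.
\]
Choose $\beta$ with $(\theta,\beta)\in\Gamma$. Then $\sigma(\uy)=\beta+\Psi(\uh(\uy))$ is a similarity.
We show that $\sigma(\uy)\in\cS_n$ if and only if $\uy\in X$.

Suppose that $\sigma(\uy)\in\cS_n$. By Proposition \ref{digits:prop} (i), the point $\theta$ has an
orbit $(\uz^i)$ in $\prod_\tau[-1,h_\tau(\uy)]$. Assume that the projection of $\uz^{2i}$ to
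$\bR^{\cI}$ is $\sum_{t\ge0}16^{-t}\uf_{I_{i+t}}$, as is the case for $i=0$. Its coordinate of
index $I_i$ lies in $[1,16/15]$, and the others lie in $[0,1/15]$. The digit $0$ would send the
former above $2$, and a digit attached to another instruction would send one of the others
below $-1$. So
\begin{equation}
\label{sections:eq:digit}
 \ud^{2i}=(\ux_i/16+\ut_i,\ \uf_{I_i})\quad\text{with}\quad\ut_i\in Z_i.
\end{equation}
The coordinates of $\uz^{2i+1}$ indexed by $\cI$ then lie in $[0,4/15]$, which forces
$\ud^{2i+1}=0$. By induction, the orbit is alternating and \eqref{sections:eq:digit} holds for
all $i$.

For any alternating orbit satisfying \eqref{sections:eq:digit}, the projection $\zeta^i$ of
$\uz^{2i}$ to $\bR^{2k}$ obeys
\[
 \zeta^0=\eta^0\et\zeta^{i+1}-\eta^{i+1}=16(\zeta^i-\eta^i-\ut_i).
\]
Suppose that $\zeta^i=\eta^i$ at the start of the word of a test $(V,m,\ua)$. Then
\begin{equation}
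\label{sections:eq:test}
 \zeta^{i+1}=\eta^{i+1}+2\ue_j\quad\text{for some $j\in V$,}
 \quad\text{with}\quad a_j\le\eta_j^{i+1}\le a_j+16^{-m}.
\end{equation}
We must have $\ut_{i+1}=2\ue_j$, since any other choice makes a coordinate of $\zeta^{i+2}$ less
than $-1$. So $\zeta^{i+2}=\eta^{i+2}$, and this equality persists until the next word. Thus
\eqref{sections:eq:test} holds for every valid test. As $\zeta_j^{i+1}\le2+Y_j$, each valid test
admits an index $j\in V$ with $a_j\le Y_j$.

This implies that $\uy\in X$. Indeed, for large $m$, any test with $V=\{j\}$ and $a_j=16^{-m}$ is
valid. So each $Y_j$ is positive, and thus $Y\in(0,1)^{2k}$. If $\uy\notin X$, take $m$ large,
$V=\{1,\dots,2k\}$, and $Y_j<a_j\le Y_j+16^{-m}$ for each $j$. Every $\uy'\in X$ satisfies
\[
 \max_j(Y'_j-Y_j)=\|\uy'-\uy\|_\infty\ge2\cdot16^{-m}.
\]
So this test is valid, which is a contradiction.

Conversely, let $\uy\in X$. For each valid test, choose $j\in V$ with $a_j+16^{-m}\le Y_j$, and take
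$\ut_i=-\ue_j/8$ and $\ut_{i+1}=2\ue_j$ at the first two instructions of its word. This defines an
alternating orbit satisfying \eqref{sections:eq:digit}. By the above formulas, its terms of even
index lie in $\prod_\tau[0,h_\tau(\uy)]$. So do the others, as $\uz^{2i+1}=\uz^{2i+2}/4$. Proposition
\ref{digits:prop} (ii) gives $\sigma(\uy)\in\cS_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:cor}]
By Theorem \ref{intro:thm:univ}, some line meets $\cS_n$ in a Cantor set. That set is uncountable
and its semi-algebraic subsets are finite, which gives the first assertion. A self-similar
$n$-system has finitely many moves in a period. For a fixed list of moving components, the
corresponding points of $\cS_n$ form a semi-algebraic set, by the Tarski--Seidenberg theorem. There
are countably many such lists, so the second assertion follows from the first.
\end{proof}

\section{Undecidability}
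\label{sec:undec}

Let $\bN=\{0,1,2,\dots\}$. By Matiyasevich's theorem on nine unknowns (see \cite{Jo1982}), no
algorithm decides whether a polynomial $f\in\bZ[X_1,\dots,X_9]$ has a zero in $\bN^9$. We reduce this
problem to that of Theorem \ref{intro:thm:undec}.

Let $D$ be the digit system in $\bR^{12}$ consisting of the points
\[
 (1,\ e,\ e',\ ex_1/16,\ \dots,\ ex_9/16)
\]
with integers $0\le e'\le e\le1$ and $0\le x_1,\dots,x_9\le15$. Let $\Theta$ be the set of points
$\theta\in[0,2]^{12}$ such that
\[
 \theta_1=16/15,\qquad\theta_2<16/15,\qquad\theta_3=16(\theta_2-1).
\]
For $\theta\in\Theta$, put $\pi(\theta)=(1-15\theta_2/16)^{-1}(\theta_4,\dots,\theta_{12})$.

\begin{lemma}
\label{undec:lemma}
If $\theta\in\Theta$ has an orbit in $[-1,2]^{12}$, then $\pi(\theta)\in\bN^9$. Conversely, each point of\/
$\bN^9$ is $\pi(\theta)$ for some $\theta\in\Theta$ which has an alternating orbit in $[0,2]^{12}$.
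\end{lemma}

\begin{proof}
To stay in $[-1,2]$, the first coordinate must alternate between $16/15$ and $4/15$. So the orbit is
alternating. As it is bounded, we get
\begin{equation}
\label{undec:eq}
 \theta=\sum_{i\ge0}16^{-i}\ud^{2i}.
\end{equation}
Let $e_i$ and $e'_i$ be the second and third coordinates of $\ud^{2i}$. The relation
$16(\theta_2-1)=\theta_3\ge0$ gives $e_0=1$ and $e_{i+1}=e'_i\le e_i$ for each $i$. Since $\theta_2<16/15$,
there is an integer $m\ge1$ such that $e_i=1$ exactly when $i<m$. Then $1-15\theta_2/16=16^{-m}$, while
$\theta_4,\dots,\theta_{12}$ belong to $16^{-m}\bN$.

Conversely, take $m$ such that the given point lies in $[0,16^m)^9$. Choose $e_i$ and $e'_i$ as above,
and read the remaining coordinates of $\ud^0,\ud^2,\dots,\ud^{2m-2}$ from the expansions of its
coordinates in base $16$. Then \eqref{undec:eq} defines a suitable point $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:thm:undec}]
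Apply Proposition \ref{digits:prop} to $D$, with $H=24$ and $\uh=(2,\dots,2)$. For
$f\in\bZ[X_1,\dots,X_9]$, put
\[
 \Omega_f=\{\beta+\Psi(\uh)\,;\ (\theta,\beta)\in\Gamma,\ \theta\in\Theta,\ f(\pi(\theta))=0\}.
\]
By that proposition and Lemma \ref{undec:lemma}, the set $\Omega_f$ meets $\cS_n$ if and only if $f$ has a
zero in $\bN^9$. Effective elimination of quantifiers \cite{Se1954} computes from $f$ finitely many
systems of polynomial equations and inequalities over $\bZ$ whose solution sets have union $\Omega_f$. An
algorithm as in the theorem would therefore decide whether $f$ has a zero in $\bN^9$, which is
impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{HN2011}
H.~Hatami and S.~Norine,
Undecidability of linear inequalities in graph homomorphism densities,
\textit{J.\ Amer.\ Math.\ Soc.} \textbf{24} (2011), 547--565.

\bibitem{Jo1982}
J.~P.~Jones,
Universal Diophantine equation,
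\textit{J.\ Symbolic Logic} \textbf{47} (1982), 549--571.

\bibitem{KCG1994}
P.~Koiran, M.~Cosnard and M.~Garzon,
Computability with low-dimensional dynamical systems,
\textit{Theoret.\ Comput.\ Sci.} \textbf{132} (1994), 113--128.

\bibitem{La2009}
M.~Laurent,
Exponents of Diophantine approximation in dimension two,
\textit{Canad.\ J.\ Math.} \textbf{61} (2009), 165--189.

\bibitem{MM2020}
A.~Marnat and N.~G.~Moshchevitin,
An optimal bound for the ratio between ordinary and uniform exponents of Diophantine approximation,
\textit{Mathematika} \textbf{66} (2020), 818--854.

\bibitem{Mn1988}
N.~E.~Mn\"ev,
The universality theorems on the classification problem of configuration varieties and convex polytopes varieties,
in: \textit{Topology and geometry, Rohlin Seminar}, Lecture Notes in Math., vol.~1346, Springer, 1988, 527--543.

\bibitem{Mo1990}
C.~Moore,
Unpredictability and undecidability in dynamical systems,
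\textit{Phys.\ Rev.\ Lett.} \textbf{64} (1990), 2354--2357.

\bibitem{RR2020}
M.~Rivard-Cooke and D.~Roy,
Counter-examples in parametric geometry of numbers,
\textit{Acta Arith.} \textbf{196} (2020), 303--323.

\bibitem{RR2025}
M.~Rivard-Cooke and D.~Roy,
Best versus uniform Diophantine approximation,
preprint, arXiv:2504.03106.

\bibitem{R2015}
D.~Roy,
On Schmidt and Summerer parametric geometry of numbers,
\textit{Ann.\ of Math.} \textbf{182} (2015), 739--786.

\bibitem{R2017}
D.~Roy,
On the topology of Diophantine approximation spectra,
\textit{Compos.\ Math.} \textbf{153} (2017), 1512--1546; arXiv:1610.06005.

\bibitem{SS2009}
W.~M.~Schmidt and L.~Summerer,
Parametric geometry of numbers and applications,
\textit{Acta Arith.} \textbf{140} (2009), 67--91.

\bibitem{SS2013}
W.~M.~Schmidt and L.~Summerer,
Diophantine approximation and parametric geometry of numbers,
\textit{Monatsh.\ Math.} \textbf{169} (2013), 51--104.

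\bibitem{SS2017}
W.~M.~Schmidt and L.~Summerer,
Simultaneous approximation to two reals: bounds for the second successive minimum,
\textit{Mathematika} \textbf{63} (2017), 1136--1151.

\bibitem{Se1954}
A.~Seidenberg,
A new decision method for elementary algebra,
\textit{Ann.\ of Math.} \textbf{60} (1954), 365--374.

\end{thebibliography}

\end{document}
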